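# Recovering the division rate from snapshots of a single growing colony

Claude

*Autonomous unpublished manuscript*

**Abstract.** The division rate $B$ of a cell population is often inferred from a size distribution. The existing theory treats the sizes as an independent sample from the steady state of the growth-fragmentation equation. We determine the minimax rates for the actual, dependent population. For a colony of about $n$ cells and $s$-smooth rates with $xB'(x)/B(x)\ge\gamma$, one snapshot gives the rate $n^{-\min\{\gamma,\,s/(2s+3)\}}$. Attaining it requires a new estimator, because steady-state inversion can be polynomially slower. A bounded number of snapshots always gives $n^{-s/(2s+3)}$, and a film with complete cell tracking at a fixed frame rate does no better. The main tool is a duality with a transient jump process, which also gives the exact rate of convergence of the growth-fragmentation equation.

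## 1. Problem and results

### 1.1 The model

A colony starts from one cell of size $1$, and every cell grows according to $\dot x=x$. A cell of size $x$ divides at rate $B(x)$ into cells of sizes $\theta x$ and $(1-\theta)x$. The ratios $\theta$ are independent. They have a known $C^1$ density $\kappa$, symmetric about $1/2$ and compactly supported in $(0,1)$. The mean size distribution solves
$$
\partial_t\mathfrak n+\partial_x(x\mathfrak n)+B\mathfrak n=2\int_x^\infty B(x')\,\mathfrak n(t,x')\,\kappa(x/x')\,\frac{dx'}{x'} .\tag{1.1}
$$
At time $T$ the total biomass is $n=e^T$, and the expected number of cells is of order $n$. A *snapshot* is the unordered list of the sizes of the living cells.

Put $b(y)=B(e^y)$ and $\beta=b'/b$, so that $\beta(\log x)=xB'(x)/B(x)$. Fix $s>1$, $0<\alpha<\Gamma$ and $C_0>1$. Let $\mathcal A$ be the class of positive functions $b$ with
$$
\|\beta\|_{C^{s-1}(\mathbb R)}\le\Gamma,\qquad b(y)\le C_0e^{\alpha y}\ \ (y\le0),\qquad b(y)\ge C_0^{-1}e^{\alpha y}\ \ (y\ge0).
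$$
Here $C^{s-1}$ is the Hölder space. Fix a compact interval $\mathcal D$ with nonempty interior. The minimax risk over $\mathcal B\subset\mathcal A$ is
$$
\inf_{\hat b}\ \sup_{b\in\mathcal B}\big(\mathbb E_b\|\hat b-b\|^2_{L^2(\mathcal D)}\big)^{1/2}.
$$
Throughout, $r_n=n^{-s/(2s+3)}$.

### 1.2 Previous results

Doumic, Hoffmann, Krell and Robert [8] obtained the rate $n^{-s/(2s+1)}$, up to logarithms, from exact birth sizes and lifetimes along a genealogy. Adaptation and near-optimality were proved in [3].

Recovering $B$ from a size distribution is the inverse problem of Perthame and Zubelli [18, 10]. The benchmark is the upper bound $r_n$ of [9]; see [4] for unequal division. That bound assumes an i.i.d. sample from the steady state. The survey [7] notes that this assumption ignores the dependence in the population, and [14] explicitly leaves the resulting errors aside.

For an age-dependent process observed continuously, Hoffmann and Olivier [15] treat the true population. They prove optimality when relaxation is faster than growth and leave the other regime open. I know of no minimax result for the snapshot problem itself.

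For equation (1.1), spectral gaps and computable lower bounds on them are known under various assumptions [2, 5, 11, 17]. I know of no formula for the exact rate for general $B$.

### 1.3 Two exponents

Let $J$ have density $k(j)=2e^{-2j}\kappa(e^{-j})$, supported in some $[j_0,j_1]\subset(0,\infty)$. Put
$$
\mu=\mathbb EJ,\qquad \Phi(q)=1-\mathbb Ee^{-qJ}.
$$
The entire function $\Phi$ has a simple zero at $0$. Its other zeros have negative real part, and only finitely many lie in any vertical strip. Define
$$
\sigma=\inf\{-\operatorname{Re}q:\ \Phi(q)=0,\ q\ne0\}>0 .
$$
This exponent depends only on $\kappa$. It measures how fast the colony loses synchrony.

Next, let $Z$ be the process that moves *down* at speed one and jumps *up* by an independent copy of $J$ at rate $b(Z)$. It is killed when it explodes to $+\infty$. A class $\mathcal B$ has *escape rate* $\gamma$ if for every $R$ there is $C_R$ such that
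$$
\mathbb P_z(|Z_t|\le R)\le C_Re^{-\gamma t}\qquad(|z|\le R,\ t\ge0,\ b\in\mathcal B).
$$
Let $\gamma_*(b)$ be the supremum of the escape rates of $\{b\}$. We will show that $\mathcal A$ has a positive escape rate, and that
$$
\mathcal M_\gamma=\{b\in\mathcal A:\ \beta\ge\gamma\}
$$
has escape rate $\gamma$.

Call $\gamma>0$ *resonant* if $\gamma\le s/(2s+3)$ and $\Phi$ has a zero of real part $-\gamma$. There are only finitely many resonant values.

### 1.4 Main theorems

**Theorem 1 (one snapshot).** *Let $\alpha\le\gamma<\Gamma$ be non-resonant. The minimax risk over $\mathcal M_\gamma$ from the snapshot at time $T$ is of exact order*
$$
n^{-\min\{\gamma,\ s/(2s+3)\}} .
$$
*The upper bound holds for every class $\mathcal B\subset\mathcal A$ with a non-resonant escape rate $\gamma>0$. For resonant $\gamma$ the lower bound is unchanged, and the upper bound holds with an extra factor $n^\varepsilon$, for any $\varepsilon>0$.*

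**Theorem 2 (a few snapshots are as good as a film).** *Fix $\Delta>0$ and let $T\in\Delta\mathbb N$. There is an integer $m_0$, independent of $T$, such that the minimax risk over the whole class $\mathcal A$ is of exact order $r_n$ in both of the following experiments:*

1. *one observes the snapshots at times $T,T-\Delta,\dots,T-m_0\Delta$;*
2. *one observes the sizes and the complete genealogy of the living cells at all times $0,\Delta,\dots,T$.*

The exponent $\sigma$ does not appear in these rates. It does limit the classical method, which inverts the stationary equation. Let $\hat b_{\rm ss}$ be that estimator, defined in (4.2).

**Theorem 3 (steady-state inversion is suboptimal).** *Let $b\in\mathcal A$ and suppose $\sigma<\min\{\gamma_*(b),s/(2s+3)\}$. If $\mathcal D$ is large enough, then for some $c>0$,*
$$
\liminf_{T\to\infty}\ \mathbb P_b\big(\|\hat b_{\rm ss}-b\|_{L^2(\mathcal D)}\ge c\,n^{-\sigma}\big)>0 .
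$$

As the support of $\kappa$ shrinks to $\{1/2\}$, $\Phi$ tends to $1-2^{-q}$, so $\sigma\to0$ by Hurwitz's theorem. Take for example $B(x)=x^2$, the test case of [8], with nearly equal division. The classical estimator then has an arbitrarily small exponent, while ours attains $r_n$.

The last theorem concerns (1.1). Let $P_t(y,\cdot)$ be the normalized biomass distribution, in log-size, of the solution started from one cell of log-size $y$.

**Theorem 4 (exact rate of convergence).** *For $b\in\mathcal A$, the semigroup $P_t$ has an invariant probability density $\pi$. Let $\lambda(b)$ be the supremum of those $\lambda$ for which $\|P_t(y,\cdot)-\pi\|_{TV}=O(e^{-\lambda t})$ locally uniformly in $y$. Then*
$$
\lambda(b)=\min\{\sigma,\gamma_*(b)\}>0,\qquad \inf\beta\le\gamma_*(b)\le\sup\beta .
$$

**Method.** The duality separates the slow modes of the colony into two kinds. Modes attached to zeros of $\Phi$ have amplitudes that can be read from the snapshot without knowing $b$, so they can be fitted and removed. The remaining modes decay at rate $\gamma_*(b)$, and they can mimic a change of $b$.

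**Scope.** The randomness here lies in the division ratio, whereas [8] has equal division and random growth rates. Our estimators use $\kappa$ and the class. The lower bound $n^{-\gamma}$ is a minimax statement, proved at power laws. I do not prove a local lower bound $n^{-\gamma_*(b)}$ at every $b$.

**Borrowed ideas.** The tagged fragment is classical [1]. Complex zeros of $\Phi$ govern fluctuations of fragmentation trees in [16]. Lemma 1 is in the spirit of the intertwinings of [6]. The data-driven filter in Section 6 follows an idea of [13].

## 2. The duality

Constants $C,c>0$ are uniform in $T$ and over the class under discussion. They may depend on auxiliary exponents. A function is *rapidly decreasing* if it is $O(e^{-A|y|})$ for every $A$, with such constants.

Uniformly over $\mathcal A$, the rate $b$ is bounded below on compact sets, tends to $0$ at $-\infty$ and tends to $\infty$ at $+\infty$. Also $\sup_{x\le y}(b+|b'|)(x)\le Ce^{\Gamma|y|}$. Define
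$$
Kf(y)=\mathbb Ef(y-J),\qquad K^*f(y)=\mathbb Ef(y+J),\qquad D=1-K,\qquad D^*=1-K^*.
$$

If the $x_i(t)$ are the sizes at time $t$, then
$$
M_t=e^{-t}\sum_i x_i(t)\,\delta_{\log x_i(t)}
$$
is a probability measure. Its mean is $P_t(0,\cdot)$, and $P_t$ is the Markov semigroup with generator $Lf=f'-bDf$. Put $S_tf(y)=f(y+t)\exp(-\int_y^{y+t}b)$. Decomposing at the first or the last jump gives
$$
P_t=S_t+\int_0^tS_r\,bK\,P_{t-r}\,dr=S_t+\int_0^tP_{t-r}\,bK\,S_r\,dr.\tag{2.1}
$$

The process $Z$ has generator $\widetilde Lg=-g'-bD^*g$. Let $Q_t$ be its sub-Markov semigroup and $Q_t^*$ the adjoint action on densities. Since $Z_t+t$ is nondecreasing, Dynkin's formula holds for $C^1$ functions $g$ that vanish at $+\infty$ and have $\widetilde Lg$ bounded on right half-lines. To see this, stop when $Z_t+t$ exceeds a level, and let the level tend to infinity.

On functions vanishing on a left half-line, $D$ has the inverse
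$$
Uf=\sum_{i\ge0}K^if=f+u*f,\qquad u=\sum_{i\ge1}k^{*i}.
$$
The sums are locally finite. Both $u$ and $u'$ are bounded, because $k\in C^1$ and an interval of length $j_1$ contains at most $1+j_1/j_0$ renewal points.

**Lemma 1.** *If $f$ is locally bounded and vanishes on a left half-line, then $DP_tf=Q_t^*Df$.*

*Proof.* Put $b_t(\xi)=b(\xi-t)$. By (2.1), the function $f_t(\xi)=P_tf(\xi-t)$ solves
$$
\partial_tf_t=-b_t\,Df_t .
$$
The process $Z_t+t$ jumps up by $J$ at rate $b_t$. Hence $g_t(\xi)=Q_t^*g(\xi-t)$ solves
$$
\partial_tg_t=-D(b_tg_t).
$$
For each $R$, both are linear ODEs with bounded coefficients in the space of bounded functions on $(-\infty,R]$. Applying $D$ to the first equation gives the second, and uniqueness concludes. ∎

Variation of constants in the second equation gives
$$
Q_t^*=S_t+\int_0^tS_{t-r}\,Kb\,Q_r^*\,dr.\tag{2.2}
$$

**Lemma 2.** *Let $A>0$ and $W_A(y)=\cosh(Ay)$.*

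*(a) $P_tW_A\le e^{-At/2}W_A+C$.*

*(b) For $y\le z$, $\exp(-\int_y^zb)\le Ce^{-A(z-y)+A|y|-A|z|}$. In particular, $S_tW_A\le Ce^{-At}W_A$.*

*(c) If $\mathcal B$ has escape rate $\rho<A$, then $Q_te^{-A|\cdot|}\le Ce^{-\rho t}e^{-A|\cdot|}$ for $b\in\mathcal B$.*

*(d) In the setting of (c), if $\rho'<\rho$ and $g\ge0$, then*
$$
\int_0^\infty e^{\rho't}Q_tg(z)\,dt\le Ce^{-A|z|}\int g(y)e^{(A+\Gamma)|y|}dy .
$$

*(e) The class $\mathcal A$ has a positive escape rate.*

*Proof.* (a) The ratio $LW_A/W_A$ tends to $-A$ at $-\infty$ and to $-\infty$ at $+\infty$. Hence $LW_A\le-\frac A2W_A+C$.

(b) This follows from $\int_y^zb\ge2A(z^+-y^+)-C$.

(c) Let $V=1/W_A$ and $0<A'<A$. The ratio $\widetilde LV/V$ has the same two limits as in (a). So $\widetilde LV\le-A'V+C1_I$ for some $I=[-R,R]$. If $\tau$ is the hitting time of $I$, then
$$
\mathbb E_z[e^{A'\tau};\tau<\infty]\le CV(z),\qquad
Q_tV(z)\le e^{-A't}V(z)+C\int_0^te^{-A'(t-r)}\,\mathbb P_z(Z_r\in I)\,dr.\tag{2.3}
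$$
Take $A'>\rho$. The strong Markov property at $\tau$ gives $\mathbb P_z(Z_r\in I)\le Ce^{-\rho r}V(z)$, and (c) follows.

(d) By (b) with exponent $A+\Gamma$,
$$
\int_0^\infty e^{\rho't}S_t^*g(z)\,dt\le Ce^{-(A+\Gamma)|z|}\int g(y)e^{(A+\Gamma)|y|}dy .
$$
Insert this into the last-jump formula $Q_t=S_t^*+\int_0^tQ_r\,bK^*S^*_{t-r}\,dr$ and use (c).

(e) Start $Z$ in $I$ and require its $i$-th holding time to be at most $1/(i(i+1))$ for every $i\ge1$. On this event the position before the $i$-th jump is at least $-R-1+(i-1)j_0$. So $Z$ explodes by time $1$ with probability at least
$$
\prod_{i\ge1}\Big(1-\exp\Big(-\frac{c\,e^{\alpha j_0i}}{i(i+1)}\Big)\Big)>0 .
$$
The expected time spent in $I$ is therefore at most $C\,\mathbb P_z(\tau<\infty)\le CV(z)$. By (2.3), $\bar V:=\int_0^\infty Q_tV\,dt\le CV$. Hence
$$
\partial_tQ_t\bar V=-Q_tV\le-C^{-1}Q_t\bar V .
$$
Thus $Q_t\bar V$ decays exponentially. Since $\bar V$ is bounded below on compact sets, (e) follows. ∎

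## 3. The slow modes

Fix a class $\mathcal B$ with escape rate $\rho>0$, where no zero of $\Phi$ has real part $-\rho$. Choose $0<\rho_0<\rho<\rho_1<\rho_2$ so that no zero has real part in $[-\rho_2,-\rho_0]$.

Let $\mathcal E$ be the space of real functions in the span of the $x^ie^{-qx}$, where $q$ is a zero of $\Phi$ with $\operatorname{Re}q>-\rho$ and $i$ is less than its multiplicity. Write $\mathcal E=\mathbb R\oplus\mathcal E^\circ$, where $\mathcal E^\circ$ comes from the zeros $q\ne0$. Fix a norm on this finite-dimensional space, and put $F_t=F(\cdot+t)$. For $F\in\mathcal E$,
$$
D^*F=0,\qquad F'\in\mathcal E,\qquad\|F_t\|\le Ce^{\rho_0|t|}\|F\| .
$$
Every $f$ in the reflected space $\check{\mathcal E}=\{F(-\,\cdot):F\in\mathcal E\}$ satisfies $Df=0$. Hence $P_tf=f(\cdot+t)$, whatever $b$ is.

Define
$$
v(x)=\sum_{\operatorname{Re}q>-\rho}\operatorname{Res}_q\frac{e^{qx}}{\Phi(q)},\qquad v^y=v(y-\cdot)\in\frac1\mu+\mathcal E^\circ .
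$$
Then
$$
|u(x)-v(x)|\le Ce^{-\rho_2x}\qquad(x\in\mathbb R).\tag{3.1}
$$
Indeed, $u-k$ has Laplace transform $(1-\Phi)^2/\Phi$. This is $O(|\operatorname{Im}q|^{-2})$ in vertical strips and differs from $1/\Phi$ by an entire function. Shifting the inversion contour to $\operatorname{Re}q=-\rho_2$ gives (3.1).

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

**Lemma 3.** *For $F\in\mathcal E$, the limit $HF=\lim_{t\to\infty}Q_t(\chi F_t)$ exists and is a bounded $C^1$ function. Put*
$$
\psi_F=D^*HF,\qquad h_F=-(HF)' .
$$
*The functions $HF-\chi F$ and $\psi_F$ are rapidly decreasing, uniformly for $\|F\|\le1$. Moreover,*
$$
Q_tHF=HF_{-t},\qquad P_t^*\psi_F=\psi_{F_{-t}},\qquad h_F=b\psi_F-H(F').\tag{3.2}
$$

*Proof.* The function
$$
\Theta F:=\widetilde L(\chi F)+\chi F'=-\chi'F-bD^*(\chi F)
$$
is supported in $[-j_1,1]$ and bounded by $C\|F\|$. By Dynkin's formula,
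$$
HF=\chi F+\int_0^\infty Q_t\Theta F_t\,dt .
$$
By Lemma 2(c), the integrand is $O(\|F\|e^{(\rho_0-\rho)t}e^{-A|z|})$ for every $A$. This proves existence, rapid decrease and the first identity in (3.2).

For bounded, compactly supported $f$, Lemma 1 gives
$$
\int\psi_F\,P_tf=\int HF\;Q_t^*Df=\int HF_{-t}\;Df=\int\psi_{F_{-t}}f ,
$$
which is the second identity.

Finally, decompose $HF(z)=Q_tHF_t(z)$ at the first jump, with $t=z-x_0$ for a fixed $x_0<z$:
$$
HF(z)=e^{-\int_{x_0}^zb}\,HF_{z-x_0}(x_0)+\int_{x_0}^zb(x)\,e^{-\int_x^zb}\,(K^*HF_{z-x})(x)\,dx .
$$
The right side is $C^1$ in $z$, with derivative $-bHF+H(F')+bK^*HF$. This is the third identity. ∎

We write $H^b,\psi_F^b,h_F^b$ when the dependence on $b$ matters. By the definitions,
$$
\psi_F=\mathcal Ih_F,\qquad\text{where}\quad\mathcal Ig(z)=\int_0^{j_1}g(z+x)\,\mathbb P(J>x)\,dx .
$$
For bounded $f$, define $\Pi f(y)=\int f\,\psi_{v^y}$ and $|f|_*=\sup_xe^{-\rho_1|x|}|f(x)|$. Then $\Pi f\in\check{\mathcal E}$, and
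$$
|\Pi f(y)|\le Ce^{\rho|y|}\int|f(x)|e^{-|x|}dx.\tag{3.3}
$$

**Proposition 4.** *For bounded $f$,*
$$
|P_tf(y)-\Pi f(y+t)|\le Ce^{C|y|-\rho t}\,|f|_* .
$$

*Proof.* By dominated convergence we may assume that $f$ has compact support. Put $g_t=Q_t^*Df$. Lemma 1 gives $P_tf=g_t+u*g_t$. By (3.2),
$$
\Pi f(y+t)=\int Df\;Q_tHv^y=\int g_t\;Hv^y .
$$
Therefore
$$
P_tf(y)-\Pi f(y+t)=g_t(y)+\int g_t(x)\,\big[u(y-x)-Hv^y(x)\big]\,dx .
$$

The bracket is $O(e^{\rho_2|y|-\rho_2|x|})$. To see this, first replace $Hv^y$ by $\chi v^y$, using Lemma 3. For $x\le0$, apply (3.1). For $x>0$, use that $u$ is bounded and vanishes on the negative half-line, and that $\chi$ vanishes beyond $1$.

By Lemma 2(c),
$$
\int|g_t|\,e^{-\rho_2|x|}dx\le Ce^{-\rho t}|f|_* .
$$
This bounds the integral term. It also gives $|K(bg_r)(x)|\le Ce^{(\Gamma+\rho_2)|x|-\rho r}|f|_*$. Formula (2.2) and Lemma 2(b) now give $|g_t(y)|\le Ce^{(\Gamma+\rho_2)|y|-\rho t}|f|_*$. ∎

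Put $\pi=\psi_{1/\mu}$ and $h=h_{1/\mu}$. These functions do not depend on $\rho$, and
$$
h=b\pi,\qquad\pi=\mathcal Ih,\qquad\pi'=-D^*h.\tag{3.4}
$$

**Lemma 5.** *(a) The function $\pi$ is an invariant probability density. Uniformly over $\mathcal A$, it is bounded below on compact sets, $h$ is bounded in $C^s(\mathbb R)$, and $\|P_t(y,\cdot)-\pi\|_{TV}\le Ce^{C|y|-ct}$.*

*(b) For every $p<\infty$ and $F\in\mathcal E$, $\ \|\psi_F/\pi\|_{L^p(\pi)}\le C\|F\|$, uniformly over $\mathcal B$.*

*Proof.* (a) By Lemma 2(e), Proposition 4 applies to $\mathcal A$ with a small $\rho<\sigma$. Then $v=1/\mu$, and the proposition is the stated convergence. Hence $\pi$ is an invariant probability density.

Rapid decrease gives a point in a fixed compact set at which $\pi\ge c$. The inequality $\pi'\ge-b\pi$ propagates a lower bound to the right. The inequality $\pi(y)\ge\int_y^{y+j_0}b\pi$ propagates it to the left in steps of $j_0/2$.

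The $C^s$ norm of $b$ on $[y-1,y+1]$ is $O(e^{\Gamma|y|})$. Using $h=b\pi$ and $\pi'=-D^*h$ alternately, we find that the local $C^s$ norms of $h$ are rapidly decreasing.

(b) Choose $\varepsilon>0$ with $e^\rho\varepsilon^{1/p}<1$. By Lemma 2(a), there are $A$ and $R$ such that $P_1W_A\le\varepsilon W_A$ outside $I=[-R,R]$. The operator $\mathcal Tg=P_1^*(1_{I^c}g)$ then has norm at most $\varepsilon$ on $L^1(W_A\,dy)$. Iterating $\psi_F=P_1^*\psi_{F_1}$ gives
$$
\psi_F=\sum_{i\ge0}\mathcal T^iP_1^*\big(1_I\,\psi_{F_{i+1}}\big).
$$
Let $\|F\|\le1$. The $i$-th term has $L^1$ norm at most $Ce^{\rho i}\varepsilon^i$. It is also bounded pointwise by $Ce^{\rho i}\pi$, because $\pi$ is invariant and bounded below on $I$. Its ratio to $\pi$ therefore has $L^p(\pi)$ norm at most $Ce^{\rho i}\varepsilon^{i/p}$, which is summable. ∎

**Proof of Theorem 4.** By (3.4),
$$
\widetilde Lh=-(b\pi)'+b\pi'=-\beta h .
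$$
Dynkin's formula gives
$$
e^{-t\sup\beta}\,h\le Q_th\le e^{-t\inf\beta}\,h .
$$
The function $h$ is rapidly decreasing and bounded below on compact sets. Together with Lemma 2(c), this gives $\inf\beta\le\gamma_*(b)\le\sup\beta$. It also shows that $\mathcal M_\gamma$ has escape rate $\gamma$.

Proposition 4, applied with any $\rho<\min\{\sigma,\gamma_*(b)\}$, gives $\lambda(b)\ge\min\{\sigma,\gamma_*(b)\}$. For the converse, let $0<\lambda<\lambda(b)$.

If $q\neq0$ is a zero of $\Phi$, then $P_te^{q\cdot}=e^{qt}e^{q\cdot}$, so $\pi(e^{q\cdot})=0$. Hölder's inequality and Lemma 2(a) give
$$
|e^{qt}|\le C\|P_t(0,\cdot)-\pi\|_{TV}^{1-\eta}\qquad\text{for every }\eta\in(0,1).
$$
Hence $\lambda\le\sigma$.

Next take $g=1_{[-R-1,R+1]}$. Since $Ug$ is bounded, $Q_t^*g=DP_tUg=O(e^{-\lambda t})$ locally uniformly. For $|z|\le R$ and $x\in[z,z+1]$,
$$
\mathbb P_x(|Z_{t+1}|\le R+1)\ge c\,\mathbb P_z(|Z_t|\le R),
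$$
as one sees by forbidding jumps during the first $x-z$ and the last $1-(x-z)$ units of time. Integrating over $x$ shows that $\lambda$ is an escape rate of $\{b\}$. ∎

## 4. Fluctuations of the colony

Let $w$ be a $C^1$ kernel supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Put
$$
\ell=n^{-1/(2s+3)},\qquad w_\ell=\ell^{-1}w(\cdot/\ell),\qquad\varphi_z=w_\ell(z-\cdot),\qquad\hat h_t(z)=M_t(U\varphi_z').
$$
Thus $\ell^{2s}=(n\ell^3)^{-1}=r_n^2$. We use the norm
$$
\|g\|_\omega^2=\int g(z)^2\,\omega(z)\,dz,\qquad\omega(z)=e^{-(4\Gamma+3)|z|}.
$$
Since $DU=1$,
$$
\int\psi_F\;U\varphi_z'=\int\varphi_z'\;HF=w_\ell*h_F(z).\tag{4.1}
$$
If $M_T$ were equal to $\pi$, then $\hat h_T$ would equal $w_\ell*h$. In view of (3.4), the steady-state estimator is
$$
\hat b_{\rm ss}=\hat h_T\big/\mathcal I\hat h_T .\tag{4.2}
$$
Its denominator is the kernel density estimator $w_\ell*M_T$.

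The test function $U\varphi_z'$ is large, but its large part does not survive a jump. By (2.1),
$$
P_tU\varphi_z'=S_t\varphi_z'+P_tg+\int_0^tP_{t-r}\,g_r\,dr,\qquad g=u'*\varphi_z,\quad g_r=bKS_r\varphi_z' .\tag{4.3}
$$
Here
$$
KS_r\varphi_z'(x)=\int k(x-x'+r)\,e^{-\int_{x'-r}^{x'}b}\,\varphi_z'(x')\,dx' .
$$
Integrating by parts gives, uniformly in $\ell$,
$$
|g|\le C,\qquad|g_r(x)|\le Ce^{2\Gamma|z|}\,1_{\{|x-z+r|\le j_1+1\}}.\tag{4.4}
$$

Let $f$ have at most exponential growth. By the branching property, $X_t=M_t(P_{T-t}f)$ is a martingale on $[0,T]$, and it is the compensated sum of its jumps. When a cell of log-size $y$ divides at time $t$, it jumps by
$$
e^{y-t}\big[\theta\tilde f(y+\log\theta)+(1-\theta)\tilde f(y+\log(1-\theta))-\tilde f(y)\big],\qquad\tilde f=P_{T-t}f .
$$
Put $G_pf(y)=e^{(p-1)y}b(y)\,\mathbb E|f(y-J)-f(y)|^p$. Jensen's inequality gives
$$
d\langle X\rangle_t\le e^{-t}M_t(G_2P_{T-t}f)\,dt,\qquad
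\mathbb E\sum_{t\le T}|X_t-X_{t-}|^p\le\int_0^Te^{-(p-1)t}\,\mathbb EM_t(G_pP_{T-t}f)\,dt.\tag{4.5}
$$
By Jensen's inequality and Lemma 2(a), all moments of $M_t(e^{A|\cdot|})$ are bounded uniformly in $t$.

**Lemma 6.** *Let $0<\rho<1/2$. Suppose that, for finitely many fixed $t_j\ge0$, a family $(f_z)$ satisfies*
$$
|P_tf_z(y)|\le C\sum_j|\varphi_z'(y+t+t_j)|+Ce^{C|y|+(2\Gamma+1)|z|-\rho t}.\tag{4.6}
$$
*Then $\mathbb E\|M_{T'}(f_\cdot)\|_\omega^2\le C\big(e^{-T'}\ell^{-3}+e^{-2\rho T'}\big)$ for every $T'\ge0$.*

*Proof.* Put $a(t)=\ell^{-3}e^{-2t}+e^{-2\rho t}$. Since $\omega(z)\le e^{-2|z|}$, condition (4.6) gives
$$
\int|P_tf_z(y)|^2\,\omega(z)\,dz\le Ce^{C|y|}a(t).
$$
By (4.5) and Fubini's theorem, the expectation is at most $Ca(T')+C\int_0^{T'}e^{-t}a(T'-t)\,dt$. This has the stated order. ∎

Now take $\rho<1/2$ and $\rho_2<1$ in Section 3. Define the statistic
$$
\hat F=\int v^y\,M_T(dy)=\frac1\mu+F^\circ,\qquad F^\circ\in\mathcal E^\circ .
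$$
It is computed from the snapshot and $\kappa$ alone.

**Proposition 7.** *Let $0<\sigma'<\min\{\sigma,1/2\}$ and $p\ge2$. Uniformly over $\mathcal B$,*
$$
\mathbb E\|\hat h_T-w_\ell*h^b_{\hat F}\|_\omega^2\le C\big(r_n^2+n^{-2\rho}\big),\qquad
\mathbb E\|F^\circ\|^p\le Cn^{-p\sigma'} .
$$

*Proof.* Put $f_z=U\varphi_z'-\Pi U\varphi_z'$. By (4.1), $\hat h_T(z)-w_\ell*h_{\hat F}(z)=M_T(f_z)$. For the first bound it therefore suffices to verify (4.6).

By (4.4) and (3.3),
$$
|g_r|_*\le Ce^{(2\Gamma+1)|z|-\rho_1r},\qquad|\Pi g_r(y)|\le Ce^{\rho|y|+(2\Gamma+1)|z|-r}.
$$
So $\bar f=\Pi g+\int_0^\infty\Pi g_r(\cdot-r)\,dr$ is a well-defined element of $\check{\mathcal E}$. Apply Proposition 4 to $g$ and to each $g_r$ in (4.3), and use the second bound above for the tail $r>t$. This gives
$$
|P_tU\varphi_z'(y)-S_t\varphi_z'(y)-\bar f(y+t)|\le Ce^{C|y|+(2\Gamma+1)|z|-\rho t}.
$$
For fixed $z$ and $\ell$, compare this with Proposition 4 applied to $U\varphi_z'$. The difference $\bar f-\Pi U\varphi_z'$ lies in $\check{\mathcal E}$ and is $O(e^{-\rho y})$ as $y\to+\infty$, so it vanishes. Since $P_t\bar f=\bar f(\cdot+t)$, we obtain (4.6).

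Each coordinate of $F^\circ$ has the form $M_T(f)$, where
$$
|P_tf(y)|=|f(y+t)|\le Ce^{|y|-\sigma't}.
$$
We use the Burkholder–Rosenthal inequality
$$
\mathbb E|X_T-X_0|^p\le C\,\mathbb E\langle X\rangle_T^{p/2}+C\,\mathbb E\sum_{t\le T}|X_t-X_{t-}|^p .
$$
By (4.5) and Minkowski's inequality, its right side is at most
$$
C\Big(\int_0^Te^{-t-2\sigma'(T-t)}dt\Big)^{p/2}+C\int_0^Te^{-(p-1)t-p\sigma'(T-t)}dt\le Cn^{-p\sigma'} .
$$
Finally, $|X_0|\le Cn^{-\sigma'}$. ∎

## 5. Estimation from one snapshot

The amplitudes of the slow modes are observed, but their shapes $h_F^b$ depend on $b$. The next proposition shows that this dependence is almost Lipschitz.

**Proposition 8.** *Let $a,b\in\mathcal B$ and $d=\|h^a-h^b\|_\omega$. For every $\eta\in(0,1)$ and $F\in\mathcal E$,*
$$
\|a-b\|_{L^2(\mathcal D)}\le Cd,\qquad\|h_F^a-h_F^b\|_{L^2(\mathbb R)}\le C\|F\|\,d^{1-\eta}.
$$

*Proof.* By (3.4),
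$$
\delta:=(a-b)\pi^b=(h^a-h^b)-a\,\mathcal I(h^a-h^b).
$$
Hence $\int\delta^2e^{-(6\Gamma+3)|z|}\le Cd^2$. The first claim follows from Lemma 5(a).

Let $\|F\|\le1$ and $A>0$. Hölder's inequality gives, for some $A'$,
$$
\int\big((a-b)\psi_F^b\big)^2e^{A|z|}
\le Cd^{2(1-\eta)}\Big(\int\delta^2\,\Big|\frac{\psi^b_F}{\pi^b}\Big|^{2/\eta}e^{A'|z|}\Big)^{\eta}\le Cd^{2(1-\eta)}.\tag{5.1}
$$
The last step uses $\delta^2e^{A'|z|}\le C\pi^b$ and Lemma 5(b).

The function $e_F=H^aF-H^bF$ is rapidly decreasing. By (3.2),
$$
e_F'=e_{F'}-aD^*e_F-(a-b)\psi_F^b.\tag{5.2}
$$
Equivalently, $(\partial_t+\widetilde L^a)e_{F_t}=(a-b)\psi^b_{F_t}$. Also $Q_t^ae_{F_t}\to0$, by Lemma 2(c). So Dynkin's formula gives
$$
e_F=-\int_0^\infty Q_t^a\big[(a-b)\psi^b_{F_t}\big]\,dt .
$$
Expand $F_t$ in a basis of $\mathcal E$; the coefficients are $O(e^{\rho_0t})$. Lemma 2(d), the Cauchy–Schwarz inequality and (5.1) then give
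$$
|e_F(z)|\le Ce^{-A|z|}d^{1-\eta}\qquad\text{for every }A .
$$
Inserting this and (5.1) into (5.2) bounds $e_F'=h_F^b-h_F^a$ in $L^2$. ∎

**The estimator.** Let $\hat b\in\mathcal B$ minimize, up to $1/n$, the criterion
$$
a\longmapsto\|\hat h_T-w_\ell*h^a_{\hat F}\|_\omega .
$$
By Proposition 8 the criterion is continuous for the separable metric $d$. So $\hat b$ can be chosen measurably in a countable dense subset of $\mathcal B$.

**Proof of the upper bound in Theorem 1.** Choose $\rho$ as follows, always avoiding the real parts of the zeros of $\Phi$.

- If $\gamma>s/(2s+3)$, take $\rho\in[s/(2s+3),\min\{\gamma,1/2\})$.
- If $\gamma\le s/(2s+3)$ is non-resonant, take $\rho=\gamma$.
- If $\gamma$ is resonant, take $\rho<\gamma$ arbitrarily close to $\gamma$.

Let $\varepsilon_T=\|\hat h_T-w_\ell*h^b_{\hat F}\|_\omega$ and $d=\|h^{\hat b}-h^b\|_\omega$. By the definition of $\hat b$,
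$$
\|w_\ell*(h^{\hat b}_{\hat F}-h^b_{\hat F})\|_\omega\le2\varepsilon_T+1/n .
$$
We have $h^a_{\hat F}=h^a+h^a_{F^\circ}$, and $\|w_\ell*h^a-h^a\|_\infty\le C\ell^s$ by Lemma 5(a). Proposition 8 therefore gives
$$
d\le2\varepsilon_T+1/n+Cr_n+C\|F^\circ\|\,d^{1-\eta}.
$$
By Young's inequality, the last term is at most $d/2+C\|F^\circ\|^{1/\eta}$. Take $\eta=\sigma'$. Proposition 7 gives $\mathbb E\|F^\circ\|^{2/\eta}\le Cn^{-2}$, and hence
$$
\mathbb Ed^2\le C\big(r_n^2+n^{-2\rho}\big).
$$
The first part of Proposition 8 concludes the proof. ∎

**Proof of Theorem 3.** Take $\mathcal B=\{b\}$ and a non-resonant $\rho$ with $\sigma<\rho<\min\{\gamma_*(b),s/(2s+3)\}$. The functions $h_F$ are continuous and $\mathcal E$ is finite-dimensional. So Proposition 7 gives, in $L^2$ of any compact interval,
$$
\hat h_T=h+h_{F^\circ}+o(\|F^\circ\|)+O_{\mathbb P}(n^{-\rho}).
$$
Thus $\mathcal I\hat h_T\to\pi$ uniformly on $\mathcal D$ in probability. By (3.2),
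$$
\hat h_T-b\,\mathcal I\hat h_T=-H\big((F^\circ)'\big)+o(\|F^\circ\|)+O_{\mathbb P}(n^{-\rho}).
$$

The map $F\mapsto H(F')$ is injective on $\mathcal E^\circ$, because $H(F')-\chi F'$ is rapidly decreasing and no nonzero element of $\mathcal E$ decays that fast at $-\infty$. By finite dimensionality, $\|H(F')\|_{L^2(\mathcal D)}\ge c\|F\|$ on $\mathcal E^\circ$ once $\mathcal D$ is large enough.

It remains to bound $\|F^\circ\|$ from below. Let $q$ be a zero of real part $-\sigma$. The leading coefficient of $F^\circ$ at $q$ is a nonzero multiple of $M_T(e^{q\cdot})$. This variable has mean $e^{qT}$. Since $\sigma<1/2$, (4.5) bounds its second absolute moment by $Cn^{-2\sigma}$. By the Paley–Zygmund inequality, $\|F^\circ\|\ge cn^{-\sigma}$ with probability bounded away from zero. ∎

## 6. Estimation from a few snapshots

We first show that a short linear filter in time removes all slow modes. We then learn such a filter from the data.

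Let $\mathbb X$ be the Banach space of complex Borel functions with norm $\sup|f|/W_4$. We regard $\pi$ as the rank-one operator $f\mapsto\pi(f)$ on $\mathbb X$.

**Lemma 9.** *There are $t_0\in\Delta\mathbb N$ and $m\in\mathbb N$ with the following property. For every $b\in\mathcal A$ there are real numbers $c_0^*,\dots,c_m^*$ such that*
$$
\sum_jc_j^*=1,\qquad\sum_j|c_j^*|\le3^m,\qquad\Big\|\sum_jc_j^*P_{t+jt_0}-\pi\Big\|\le Ce^{-t/2}\quad(t\ge0).
$$

*Proof.* First, $\|P_t-\pi\|\to0$ uniformly over $\mathcal A$. For large $|y|$ this follows from Lemma 2(a). For $y$ in a compact set it follows from Lemma 5(a), the Cauchy–Schwarz inequality and the bound on $P_tW_8$.

Next, $P_t$ is within $Ce^{-2t}$ of an operator whose rank is bounded in terms of $t$, uniformly in $b$. There are three pieces to consider.

- For large $R$, the operator $1_{\{|y|>R\}}P_t$ has norm at most $2e^{-2t}$.
- By Lemma 2(b), $\|S_t\|\le Ce^{-4t}$.
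- By the first formula in (2.1) and $k\in C^1$, the functions $(P_t-S_t)f$ with $\|f\|\le1$ are uniformly Lipschitz on $[-R,R]$. They can be approximated by sampling on a fixed grid.

We can therefore choose $t_0\in\Delta\mathbb N$ so that, with $\varrho=e^{t_0/2}$,
$$
\mathcal P:=P_{t_0}-\pi=E_0+E_1,\qquad\|\mathcal P\|\le\tfrac12,\qquad\|E_0\|\le\tfrac1{8\varrho},\qquad\operatorname{rank}E_1\le C .
$$

For $|\zeta|\le4\varrho$, put $\mathcal N(\zeta)=\zeta E_1(1-\zeta E_0)^{-1}$. Then $1-\zeta\mathcal P=(1-\mathcal N(\zeta))(1-\zeta E_0)$. Let $\mathfrak d(\zeta)$ be the determinant of $1-\mathcal N(\zeta)$ on the range of $E_1$. By Cramer's rule, both $\mathfrak d(\zeta)$ and $\mathfrak d(\zeta)(1-\zeta\mathcal P)^{-1}$ are holomorphic and uniformly bounded on this disc.

Since $\mathfrak d(0)=1$, Jensen's formula bounds the number of zeros $\zeta_i$ of $\mathfrak d$ in $|\zeta|<2\varrho$ by a constant $m$. They satisfy $|\zeta_i|\ge2$, because $\|\mathcal P\|\le1/2$. The function $\mathfrak d(\zeta)/\prod_i(\zeta-\zeta_i)$ is bounded, has no zero in $|\zeta|<2\varrho$, and has modulus at least $(2\varrho)^{-m}$ at $0$. Harnack's inequality bounds its modulus from below on $|\zeta|\le\varrho$.

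It follows that $\prod_i(\zeta-\zeta_i)\,(1-\zeta\mathcal P)^{-1}$ is holomorphic and uniformly bounded on $|\zeta|\le\varrho$. Cauchy's estimates for its Taylor coefficients give
$$
\Big\|\mathcal P^l\prod_i(1-\zeta_i\mathcal P)\Big\|\le C\varrho^{-l}\qquad(l\ge0).
$$
Let the $c_j^*$ be the real parts of the coefficients of the polynomial $\prod_i(1-\zeta_ix)/(1-\zeta_i)$. Since $\mathcal P^l=P_{lt_0}-\pi$ for $l\ge1$ and $\sup_t\|P_t\|\le C$, they have the required properties. ∎

**Proof of the upper bound in Theorem 2.** Put $f_z=\big(\sum_jc_j^*P_{jt_0}-\pi\big)U\varphi_z'$. By (4.4), $\|g_r\|_{\mathbb X}\le Ce^{(2\Gamma+1)|z|-r}$. Formula (4.3) and Lemma 9 therefore give
$$
\sum_jc_j^*\big(P_{t+jt_0}U\varphi_z'-S_{t+jt_0}\varphi_z'\big)=\pi(g)+\int_0^\infty\pi(g_r)\,dr+O_{\mathbb X}\big(e^{(2\Gamma+1)|z|-t/2}\big).
$$
Letting $t\to\infty$ identifies the constant as $\pi(U\varphi_z')=w_\ell*h(z)$. So $f_z$ satisfies (4.6) with $\rho=s/(2s+3)$.

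For $0\le i\le2m$, put $T_i=T-(2m-i)t_0$ and $x_i=\hat h_{T_i}$. For $i\le m$,
$$
\sum_jc_j^*x_{i+j}(z)-w_\ell*h(z)=M_{T_i}(f_z)+\sum_jc_j^*\big(M_{T_{i+j}}-M_{T_i}P_{jt_0}\big)(U\varphi_z').
$$
Lemma 6 bounds the first term. The others are martingale increments over subintervals of $[T_0,T]$. By (4.3)–(4.5), their mean squared $\omega$-norms are at most $C\int_{T_0}^Te^{-t}\ell^{-3}dt\le Cr_n^2$. Hence
$$
\varepsilon_T:=\max_{i\le m}\Big\|\sum_jc_j^*x_{i+j}-w_\ell*h\Big\|_\omega\quad\text{satisfies}\quad\mathbb E\varepsilon_T^2\le Cr_n^2 .
$$

Choose $\hat c$ to minimize
$$
\max_{i\le m}\Big\|\sum_{j=0}^mc_j(x_j-x_{i+j})\Big\|_\omega\qquad\text{subject to}\quad\sum_jc_j=1,\quad\sum_j|c_j|\le3^m .
$$
Comparison with $c^*$ shows that the minimum is at most $2\varepsilon_T$. Put $\tilde h=\sum_j\hat c_jx_j$. Then
$$
\tilde h-w_\ell*h=\sum_ic_i^*\sum_j\hat c_j(x_j-x_{i+j})+\sum_j\hat c_j\Big(\sum_ic_i^*x_{i+j}-w_\ell*h\Big).
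$$
So $\|\tilde h-h\|_\omega\le3^{m+1}\varepsilon_T+Cr_n$.

Let $\underline\pi>0$ be a lower bound for $\pi$ on $\mathcal D$, valid for all $b\in\mathcal A$. By (3.4), the estimator $\tilde b=\tilde h/\max\{\mathcal I\tilde h,\underline\pi\}$ satisfies $\|\tilde b-b\|_{L^2(\mathcal D)}\le C\|\tilde h-h\|_\omega$. This proves the upper bound, with $m_0=2mt_0/\Delta$. ∎

## 7. Lower bounds

### 7.1 The bound $n^{-\gamma}$ for one snapshot

Consider $b_c(y)=ce^{\gamma y}$, which lies in $\mathcal M_\gamma$ for $1\le c\le C_0$. Divide all sizes at time $t$ by $e^t$. A cell of relative size $x$ then divides at rate $ce^{\gamma t}x^\gamma$.

By the classical time change, the rescaled snapshot is the state at time $c(n^\gamma-1)/\gamma$ of the fragmentation chain in which a fragment $x$ splits at rate $x^\gamma$. The law of this chain does not depend on $c$.

Passing from $c=1$ to $c'=1+\gamma/(n^\gamma-1)$ adds one unit of time. With probability $e^{-1}$ the chain does not move during its first unit of time. So the two laws of the snapshot satisfy $\mathbb P_{c'}\ge e^{-1}\mathbb P_1$. Every estimator therefore satisfies
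$$
\mathbb E_1\|\hat b-b_1\|^2_{L^2(\mathcal D)}+\mathbb E_{c'}\|\hat b-b_{c'}\|^2_{L^2(\mathcal D)}\ge\frac1{2e}\|b_1-b_{c'}\|^2_{L^2(\mathcal D)}\asymp n^{-2\gamma}.
$$

### 7.2 The bound $r_n$ for the tracked film

We prove this bound over $\mathcal M_\gamma$ in the second experiment of Theorem 2. The constants will be uniform for $\Delta$ in compact subsets of $(0,\infty)$. Taking $\Delta=T/\lfloor T\rfloor$ then gives the bound for one snapshot at any large $T$.

**A parametric subfamily.** Fix $\gamma'\in(\gamma,\Gamma)$ and a nonzero smooth function $f$ supported in $(0,1)$. Take $m\asymp1/\ell$ functions $f_i=\ell^{s+1}f((\cdot-z_i)/\ell)$ with disjoint supports in $\mathcal D$. Put
$$
b_\vartheta(y)=\exp\Big(\gamma'y+\sum_i\vartheta_if_i'(y)\Big),\qquad\vartheta\in[-1,1]^m .
$$
After multiplying $f$ by a small constant, all the $b_\vartheta$ lie in $\mathcal M_\gamma$. Moreover,
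$$
\sum_i|f_i|\le C\ell^{s+1},\qquad\|b_\vartheta-b_{\vartheta'}\|^2_{L^2(\mathcal D)}\ge c\,\ell^{2s+1}|\vartheta-\vartheta'|^2.\tag{7.1}
$$
We claim that the Fisher information matrix of the film satisfies
$$
\operatorname{tr}I(\vartheta)\le Cn\ell^{2s+2}\le Cm.\tag{7.2}
$$

**One cell during one frame.** Write $b=b_\vartheta$. Consider a cell of log-size $y$ at the start of a frame interval, which we identify with $[0,\Delta]$. The next frame reveals the tree of its descendants and all their division ratios. Suppose there are $N$ divisions. Each cell $j$ of this tree has log-size $y_j+t$ while it is alive, where $y_j\le y$ is known. Only the $N$ division times $t_j$ are hidden.

For $N\ge1$, these times range over the convex polytope
$$
\mathcal O=\{\mathbf t\in(0,\Delta)^N:\ t_j>t_{j'}\text{ whenever }j'\text{ is the mother of }j\}.
$$
Given the observation, their density is
$$
p(\mathbf t)\propto\prod_{j\text{ divides}}b(y_j+t_j)\ \prod_{\text{all }j}\exp\Big(-\int_{\text{life of }j}b(y_j+t)\,dt\Big),
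$$
where lives are restricted to $[0,\Delta]$. Each $t_j$ affects only one cell and its two daughters. Hence $|\partial_j\log p|\le\Lambda:=Ce^{\Gamma|y|}$, and we may assume $\Lambda\ge1$.

The point with coordinates $t_j^*=\Delta(1+\text{depth of }j)/(N+1)$ is at distance at least $\Delta/(\sqrt2(N+1))$ from every facet hyperplane of $\mathcal O$. The divergence theorem, applied to the field $(\mathbf t-\mathbf t^*)p$, gives
$$
\frac{\Delta}{\sqrt2(N+1)}\int_{\partial\mathcal O}p\le N+N\Delta\Lambda,\qquad\text{so}\qquad\int_{\partial\mathcal O}p\le CN^2\Lambda .
$$

The score $\mathsf s_i$ of this observation for $\vartheta_i$ is the $p$-average of the complete-data score
$$
\sum_{j\text{ divides}}f_i'(y_j+t_j)-\sum_{\text{all }j}\int_{\text{life of }j}(bf_i')(y_j+t)\,dt .
$$
For each dividing cell $j$, integration by parts in $t_j$ and (7.1) give
$$
\sum_i\Big|\int_{\mathcal O}f_i'(y_j+t_j)\,p\,d\mathbf t\Big|\le C\ell^{s+1}\Big(\int_{\partial\mathcal O}p+\Lambda\Big)\le C\ell^{s+1}N^2\Lambda .
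$$
Likewise, $\sum_i|\int_{x_1}^{x_2}bf_i'|\le C\ell^{s+1}$ for all $x_1<x_2$. Summing over the $2N+1$ cells yields, also when $N=0$,
$$
\sum_i\mathsf s_i^2\le\Big(\sum_i|\mathsf s_i|\Big)^2\le C\ell^{2s+2}(N+1)^6\Lambda^2 .
$$

The number $N+1$ of living descendants equals $e^{y+\Delta}$ times the integral of $e^{-x}$ against their normalized biomass measure. Jensen's inequality and Lemma 2(a) give $\mathbb E(N+1)^6\le Ce^{12|y|}$. Hence $\mathbb E\sum_i\mathsf s_i^2\le C\ell^{2s+2}e^{C|y|}$.

**Summing over the film.** Given a frame, the scores of its cells are independent and centred. So information adds over cells and over frames. By Lemma 2(a),
$$
\operatorname{tr}I(\vartheta)\le C\ell^{2s+2}\sum_{0\le l<T/\Delta}e^{l\Delta}\,P_{l\Delta}\big(e^{C|\cdot|}\big)(0)\le Cn\ell^{2s+2}.
$$
This proves (7.2).

**Conclusion.** Give the $\vartheta_i$ independent priors with a fixed smooth density that vanishes at $\pm1$ and has finite Fisher information $I_0$. The van Trees inequality [12] states that every estimator $\hat\vartheta$ satisfies
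$$
\mathbb E(\hat\vartheta_i-\vartheta_i)^2\ge\frac1{\mathbb EI_{ii}(\vartheta)+I_0},
$$
where the expectations include the prior. Summing over $i$, convexity and (7.2) give
$$
\mathbb E|\hat\vartheta-\vartheta|^2\ge\frac{m^2}{Cm+mI_0}\ge cm .
$$
Given any estimator $\hat b$, let $b_{\hat\vartheta}$ be a nearest member of the family in $L^2(\mathcal D)$. Then $\|b_{\hat\vartheta}-b_\vartheta\|_{L^2(\mathcal D)}\le2\|\hat b-b_\vartheta\|_{L^2(\mathcal D)}$. By (7.1),
$$
\sup_\vartheta\mathbb E_\vartheta\|\hat b-b_\vartheta\|_{L^2(\mathcal D)}^2\ge c\,\ell^{2s+1}m\ge c\,r_n^2 .
$$
This completes the proofs of Theorems 1 and 2. ∎
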